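\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\L{\mathbb{L}}
\def\a{\alpha}
\def\l{\lambda}
\def\Oc{{\mathcal O}}

\title{Bott--Samelson classes in algebraic cobordism via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hornbostel--Kiritchenko formula for the classes of
Bott--Samelson resolutions in the algebraic cobordism ring of $G/B$. The
push-forward formula on which it rests is read off from a single identity for
the diagonal of a $\P^1$-bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$, and let $\Omega^*$ be the algebraic
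cobordism of Levine and Morel \cite{LM}. Its coefficient ring is the Lazard ring
$\L$, and its formal group law $F$ is the universal one. Consider the flag
variety $X=G/B$ of a connected split reductive group $G$ over $k$. Every tuple
$I=(\a_1,\ldots,\a_l)$ of simple roots gives a Bott--Samelson resolution
$r_I:R_I\to X$, and hence a class $Z_I\in\Omega^*(X)$. In cobordism these classes
take the place of the Schubert cycles.

Bernstein--Gelfand--Gelfand \cite{BGG} and Demazure \cite{De} obtained the
Schubert cycles by applying divided difference operators to the class of a point.
Bressler and Evens \cite{BE} did the same for Bott--Samelson classes in complex
cobordism. For algebraic cobordism, Hornbostel and Kiritchenko \cite{HK} attached
to each simple root $\a$ an algebraically defined operator $A_\a$ on
$\Omega^*(X)$ (we recall the definition in Section \ref{ss.operators}). On
polynomials in the first Chern classes of the line bundles $L(\l)$ it acts as
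$$A_\a=(1+s_\a)\frac{1}{c_1(L(\a))},$$
in the sense of Proposition \ref{p.roots}. Their main result is the following
\cite[Theorems 1.2 and 3.2]{HK}.

\begin{thm}\label{t.intro}
Let $G$ be any connected split reductive group, and $I=(\a_1,\ldots,\a_l)$ any
tuple of simple roots, reduced or not. If $Z_e$ denotes the class of a point, then
$$Z_I=A_{\a_l}\cdots A_{\a_1}Z_e\quad\text{in }\Omega^*(G/B).$$
\end{thm}

The purpose of this note is to simplify the proof. The whole difficulty lies in
computing the push-forward along a $\P^1$-bundle $\pi:Y=\P(E)\to S$. The answer
is the rank two case of a formula of Quillen \cite{Q}, proved in algebraic
geometry by Vishik \cite[Theorem 5.30]{Vi} and Shinder \cite{Sh}. The proof in
\cite{HK} first reduces to $E=\Oc\oplus L$ by splitting and twisting. It then
treats the two generators of $\Omega^*(Y)$ separately, and finds $\pi_*1$ from a
double point relation among three hypersurfaces in $Y\times_SY$. Calm\`es, Petrov
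and Zainoulline \cite{CPZ} treat Bott--Samelson classes in general oriented
theories by means of $\P^1$-bundles with a section. Calm\`es, Zainoulline and
Zhong \cite[Sections 4 and 7]{CZZ} work in an equivariant theory, where one can
restrict to fixed points and cancel the Chern class of a root. Haution
\cite[Section 3.2]{Ha} derives Quillen's formula from a generating series that
involves the sums of $E$ with trivial bundles of all ranks.

Our argument treats an arbitrary $E$ and an arbitrary class $g\in\Omega^*(Y)$ in
one step. Let $\eta$ and $\xi$ be the first Chern classes of the tautological
subbundle and quotient bundle. Up to an explicit unit, the class of the diagonal
in $Y\times_SY$ is $p_1^*\xi-p_2^*\eta$. The diagonal acts as the identity
correspondence, so
$$(\text{unit})\cdot g=\pi^*\pi_*(\xi g)-\eta\,\pi^*\pi_*(g).$$
The divided difference operator satisfies the same identity. Since $1,\eta$ is a
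basis of $\Omega^*(Y)$ over $\Omega^*(S)$, comparing the coefficients of $\eta$
finishes the proof. We need no splitting principle, section of $\pi$, double
point relation or equivariant theory, and we never have to compute $\pi_*1$.

The idea that the diagonal determines the push-forward is not new. It underlies
the computation of $[\P^1]$ in \cite[Section 2.5]{LM}. D\'eglise
\cite[Corollary 5.31]{Dg} uses it to express $[\P^n]$ as a determinant, starting
from a formula for the diagonal that was also found by Panin, and he proposes
extending this to projective bundles. In topology, Strickland
\cite[Theorem 21.35]{St} proves Quillen's formula through a theory of duality and
residues. The diagonal is also one of the three hypersurfaces in \cite{HK}.
Factoring $y_1-y_2$ out of the formal difference of $y_1$ and $y_2$ is a standard
device as well (see e.g. \cite{HM}). What we add is the observation that, once
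the remaining unit is moved onto the diagonal, there is no matrix to invert and
no residue to compute.

In Section 2 we list the axioms that we use and prove the push-forward formula.
In Section 3 we deduce Theorem \ref{t.intro}. Section 4 is not needed for the
proof: it rewrites the operators in terms of the Weyl group and works out an
example.

\section{Algebraic cobordism and push-forwards}

All varieties are smooth and quasi-projective over $k$. We write $\chi$ for the
inverse of the formal group law, so that $F(x,\chi(x))=0$. We use only the
following basic properties of $\Omega^*$, see
\cite[Sections 1.1, 1.2 and 2.2]{LM}.

\medskip

{\bf Functoriality:} Every morphism $f$ induces a ring homomorphism $f^*$, and
every projective morphism $f:V\to S$ induces a push-forward $f_*$, with
$f_*1=[V\to S]$. Both are functorial, and the projection formula
$f_*(f^*a\cdot b)=a\cdot f_*b$ holds. If $h:S'\to S$ is smooth, and $f'$, $h'$
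are the projections of $V\times_SS'$ to $S'$ and $V$, then we have the base
change formula $h^*f_*=f'_*h'^*$.

\medskip

{\bf First Chern classes:} The classes $c_1(L)$ are nilpotent, commute with
pull-backs, and satisfy
$$c_1(L\otimes M^{-1})=F(c_1(L),\chi(c_1(M))).$$
If $i:D\to V$ is the embedding of a smooth divisor, then $i_*1=c_1(\Oc(D))$.

\medskip

{\bf Projective bundle formula:} Let $E$ be a vector bundle of rank two on $S$,
and let $\pi:Y=\P(E)\to S$ be the variety of lines in $E$, with its tautological
sequence
$$0\to\tau\to\pi^*E\to Q\to0.$$
Put $\xi=c_1(Q)$ and $\eta=c_1(\tau)$. Then $\pi^*$ makes $\Omega^*(Y)$ a free
$\Omega^*(S)$-module with basis $1,\xi$. By the Whitney formula,
$$\xi+\eta=\pi^*c_1(E),\qquad \xi\eta=\pi^*c_2(E).$$
In particular, $1,\eta$ is a basis as well.

\subsection{The divided difference operator}

Keep this notation, and identify $K=\Omega^*(S)$ with the subring
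$\pi^*\Omega^*(S)$ of $\Omega^*(Y)$. Since $\xi$ and $\eta$ are nilpotent, there
is a surjective homomorphism of $K$-algebras
$$K[[y_1,y_2]]\to\Omega^*(Y),\qquad f\mapsto\overline f=f(\xi,\eta).$$
It sends symmetric series into $K$, because their homogeneous components are
polynomials in $y_1+y_2$ and $y_1y_2$.

The element $y_1-y_2$ is not a zero divisor in $K[[y_1,y_2]]$, and it divides
every series that vanishes for $y_1=y_2$. One such series is $F(y_1,\chi(y_2))$,
whose linear part is $y_1-y_2$. Hence there is a unit $v\in\L[[y_1,y_2]]$ with
\begin{equation}\label{e.unit}
v(y_1,y_2)\,F(y_1,\chi(y_2))=y_1-y_2.
\end{equation}
Let $\sigma$ interchange $y_1$ and $y_2$. The operator $A$ of
\cite[Section 2.1]{HK} is
\begin{equation}\label{e.A}
A(f)=(1+\sigma)\frac{f}{F(y_1,\chi(y_2))}=\frac{vf-\sigma(vf)}{y_1-y_2}.
\end{equation}
The last expression shows that $A(f)$ is a symmetric power series. It also gives
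$A(y_1f)=(y_1vf-y_2\sigma(vf))/(y_1-y_2)$, and therefore
\begin{equation}\label{e.algebra}
vf=A(y_1f)-y_2A(f).
\end{equation}

\subsection{The push-forward for a $\P^1$-bundle}

\begin{prop}\label{p.push}
For every $f\in K[[y_1,y_2]]$ we have $\pi^*\pi_*\overline f=\overline{A(f)}$.
\end{prop}

\begin{proof}
Let $p_1,p_2:Y\times_SY\to Y$ be the projections and $\delta:Y\to Y\times_SY$ the
diagonal. The composite
$$p_2^*\tau\to p_2^*\pi^*E=p_1^*\pi^*E\to p_1^*Q$$
is a section of $p_1^*Q\otimes p_2^*\tau^{-1}$. Where $E$ is trivial, it is given
at $([a_0:a_1],[b_0:b_1])$ by $a_0b_1-a_1b_0$. So its zero scheme is the
diagonal, which is a smooth divisor, and
$$\delta_*1=F(p_1^*\xi,\chi(p_2^*\eta)).$$
Put $g=\overline f$, and multiply both sides by
$v(p_1^*\xi,p_2^*\eta)\cdot p_1^*g$. The pull-back of this factor along $\delta$
is $\overline v g$. Using the projection formula on the left and \eqref{e.unit}
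on the right, we get
$$\delta_*(\overline v g)=p_1^*(\xi g)-p_2^*\eta\cdot p_1^*g.$$
Now apply $p_{2*}$. We have $p_2\delta=\mathrm{id}$, and
$p_{2*}p_1^*=\pi^*\pi_*$ by base change. With the projection formula this gives
$$\overline v g=\pi^*\pi_*(\xi g)-\eta\cdot\pi^*\pi_*g.$$
On the other hand, \eqref{e.algebra} gives
$$\overline v g=\overline{A(y_1f)}-\eta\cdot\overline{A(f)}.$$
Both are expansions of $\overline v g$ in the basis $1,\eta$ with coefficients in
$K$. Hence the coefficients of $\eta$ agree.
\end{proof}

In particular, $\overline{A(f)}$ depends only on $\overline f$, and we can
restate the proposition as follows.

\begin{cor}\label{c.push}
The rule $A_\pi(\overline f)=\overline{A(f)}$ defines an operator on
$\Omega^*(Y)$, and $A_\pi=\pi^*\pi_*$.
\end{cor}

Since $\eta=\pi^*c_1(E)-\xi$, this rule is exactly \cite[Definition 2.2]{HK}. The
corollary also shows that $A_\pi$ does not depend on the choice of $E$ with
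$Y=\P(E)$.

\section{Schubert calculus for flag varieties}

Let $X=G/B$. Replacing $G$ by the simply connected cover of its derived subgroup
changes none of the flag varieties of $G$, so we may assume that $G$ is
semisimple and simply connected. Let $\Lambda$ be the weight lattice, and write
$(\l,\a)$ for the value of the coroot of $\a$ on $\l\in\Lambda$. Thus
$s_\a\l=\l-(\l,\a)\a$. Let $L(\l)$ be the line bundle on $X$ associated with the
character $-\l$ of $B$.

For a simple root $\a$, let $P_\a\supset B$ be the corresponding minimal
parabolic subgroup. It is standard that $\pi_\a:X\to G/P_\a$ is a Zariski locally
trivial fibration with fiber $P_\a/B\cong\P^1$, and that $L(\l)$ has degree
$(\l,\a)$ on the fibers (see \cite[Chapters II.1 and II.5]{Ja}).

\subsection{Bott--Samelson resolutions}

We use the same inductive definition as \cite[Section 3.1]{HK}. For the empty
tuple, $R_e=\operatorname{Spec}k$, and $r_e$ is the embedding of the point $eB$.
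For $I=(\a_1,\ldots,\a_l)$ and $J=(\a_1,\ldots,\a_{l-1})$, the variety $R_I$ and
the map $r_I$ are defined by the cartesian square
\begin{equation}\label{e.square}
\begin{CD}
R_I @>r_I>> X\\
@VqVV @VV\pi_{\a_l}V\\
R_J @>\pi_{\a_l}r_J>> G/P_{\a_l}.
\end{CD}
\end{equation}
As an iterated $\P^1$-bundle, $R_I$ is smooth and projective. Its class is
$Z_I=r_{I*}1$.

\subsection{The operators $A_\a$ and the main theorem}\label{ss.operators}

Let $\rho$ be the sum of the fundamental weights, so that $(\rho,\a)=1$ for each
simple root $\a$. Locally over $G/P_\a$, the bundle $L(\rho)$ is then
$\Oc_{\P^1}(1)$. Hence $E=\pi_{\a*}L(\rho)$ is a vector bundle of rank two, and
the surjection $\pi_\a^*E\to L(\rho)$ identifies $X$ with $\P(E)$ and $L(\rho)$
with $Q$. Following \cite[Section 3.2]{HK}, we put $A_\a=A_{\pi_\a}$. That is,
$A_\a$ is the operator that formula \eqref{e.A} induces on the whole ring
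$\Omega^*(X)$.

\begin{proof}[Proof of Theorem \ref{t.intro}]
There is nothing to prove for $l=0$. For $l>0$, put $\pi=\pi_{\a_l}$. Base change
in \eqref{e.square} and Corollary \ref{c.push} give
$$Z_I=r_{I*}q^*1=\pi^*\pi_*r_{J*}1=A_{\a_l}Z_J,$$
and the theorem follows by induction on $l$.
\end{proof}

\begin{remark}
The proof applies without change, over any field, to every oriented cohomology
theory with the properties listed in Section 2. The coefficient ring may have
torsion and zero divisors.
\end{remark}

\section{Explicit formulas and an example}

\subsection{The operators in terms of the Weyl group}

The class $c_1(L(\a))$ is nilpotent, so the division in the formula of the
introduction has to be carried out in a ring of power series. We use the formal
group ring $\L[[\Lambda]]_F$ of \cite[Section 2]{CPZ}. It contains elements
$x_\l$ for $\l\in\Lambda$, with $x_0=0$ and $x_{\l+\mu}=F(x_\l,x_\mu)$. For every
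basis $\l_1,\ldots,\l_n$ of $\Lambda$, it is the ring of power series over $\L$
in $x_{\l_1},\ldots,x_{\l_n}$. In particular, it is a domain. The Weyl group acts
by $w(x_\l)=x_{w\l}$, and the substitution $x_\l\mapsto c_1(L(\l))$ defines a
homomorphism $c:\L[[\Lambda]]_F\to\Omega^*(X)$.

\begin{prop}\label{p.roots}
For $f\in\L[[\Lambda]]_F$ and a simple root $\a$, the fraction
$(1+s_\a)(f/x_\a)$ lies in $\L[[\Lambda]]_F$, and
$$A_\a(c(f))=c\Big((1+s_\a)\frac{f}{x_\a}\Big).$$
\end{prop}

\begin{proof}
The relative tangent bundle of $\pi_\a$ is $\tau^{-1}\otimes Q$. It is also
associated with the $B$-module $\operatorname{Lie}P_\a/\operatorname{Lie}B$ of
weight $-\a$, so it equals $L(\a)$. Thus $\tau=L(\rho-\a)$, and we have
$c(x_\rho)=\xi$ and $c(x_{\rho-\a})=\eta$.

Since $(\rho,\a)=1$, there is a basis $\rho,\mu_2,\ldots,\mu_n$ of $\Lambda$ with
all $(\mu_j,\a)=0$. Put $C=\L[[x_{\mu_2},\ldots,x_{\mu_n}]]$, and write
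$f=h(x_\rho)$ with $h\in C[[y_1]]$. The reflection $s_\a$ fixes $C$ pointwise and
interchanges $x_\rho$ and $x_{\rho-\a}$. Moreover,
$x_\a=F(x_\rho,\chi(x_{\rho-\a}))$. Hence
$$(1+s_\a)\frac{f}{x_\a}=[A(h)](x_\rho,x_{\rho-\a}),$$
where $A$ is defined by \eqref{e.A} with coefficients in $C$. The bundles
$L(\mu_j)$ have degree zero on the fibers of $\pi_\a$, so they come from
$G/P_\a$. Therefore $c$ maps $C$ into $K=\Omega^*(G/P_\a)$. Formula \eqref{e.A}
commutes with this change of coefficients, so $c$ takes the right hand side to
$A_\a(c(f))$.
\end{proof}

For $G=GL_n$, let $V^1\subset\cdots\subset V^n$ be the tautological flag on $X$,
and put $V^0=0$ and $x_i=c_1(V^i/V^{i-1})$. For the $i$-th simple root we may
take $E=V^{i+1}/V^{i-1}$. Then $\xi=x_{i+1}$ and $\eta=x_i$, while the other
$x_j$ come from the base. So the corresponding operator is induced by the
operator
$$A_i=(1+\sigma_i)\frac{1}{F(x_{i+1},\chi(x_i))}$$
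on $\L[[x_1,\ldots,x_n]]$, where $\sigma_i$ interchanges $x_i$ and $x_{i+1}$.

\subsection{An example}

Write $F(x,y)=x+y+a_{11}xy+a_{12}(x^2y+xy^2)+\cdots$. Then
$\chi(y)=-y+a_{11}y^2-a_{11}^2y^3+\cdots$. Modulo terms of degree at least three
in $y_1,y_2$, formulas \eqref{e.unit} and \eqref{e.A} give
\begin{gather*}
v\equiv1+a_{11}y_2+a_{12}y_1y_2,\\
A(y_1)\equiv1+a_{12}y_1y_2,\qquad A(y_1^2)\equiv y_1+y_2+a_{11}y_1y_2,\\
A(-y_2+a_{11}y_2^2)\equiv1+a_{12}y_1y_2-a_{11}^2(y_1^2+y_1y_2+y_2^2).
\end{gather*}
Let $G=GL_3$. The omitted terms in these values of $A$ are symmetric, and they
contribute nothing because $G/P_\a$ is a surface. The elementary symmetric
polynomials in $x_1,x_2,x_3$ vanish by the Whitney formula. Hence $x_2x_3=x_1^2$
and $x_1^2+x_1x_2+x_2^2=0$. All monomials of degree greater than $\dim X=3$
vanish too. Starting from the class of a point $Z_e=x_2x_3^2$, we find
\begin{align*}
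Z_1&=A_1(x_2x_3^2)=x_3^2(1+a_{12}x_1x_2)=x_3^2,\\
Z_{12}&=A_2(x_3^2)=x_2+x_3+a_{11}x_2x_3=-x_1+a_{11}x_1^2,\\
Z_{121}&=A_1(-x_1+a_{11}x_1^2)=1+a_{12}x_1x_2.
\end{align*}
As $a_{11}=-[\P^1]$, these are the classes found in \cite[Section 5.2]{HK}.

\end{document}
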